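# An Exact Near-Linear Time Algorithm for Monge Transportation with Unequal Masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The north-west corner rule solves transportation problems with Monge costs in linear time, which explains why optimal transport is cheap on the real line. The rule needs both marginals in advance. When they are penalized instead, known exact methods take at least quadratic time, and one-dimensional unbalanced transport is usually solved by iterative schemes. In this paper, we give a deterministic algorithm that solves such problems exactly in $\mathcal O(n\log^2 n)$ operations, where $n$ is the number of points. It applies to every Monge cost and to arbitrary weights, with Kullback–Leibler, quadratic or capacity-type penalties. We describe each tree of the support by a single scalar, as in a recent network simplex method, and we replace pivoting by a search among the resulting one-parameter families. We obtain the same bound for the Monge transportation problem with excess supply, for the Hellinger–Kantorovich distance on the line, and for a class of Fisher markets.

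## 1. Introduction

A matrix $C\in\mathbb R^{n_1\times n_2}$ is called *Monge* if
$$
C_{ij}+C_{i'j'}\le C_{ij'}+C_{i'j}\qquad\text{whenever } i<i' \text{ and } j<j'. \tag{1.1}
$$
Such matrices occur throughout combinatorial optimization [7]. The main example is $C_{ij}=\ell(x_i-y_j)$, where $\ell$ is convex and $(x_i)$, $(y_j)$ are sorted real numbers. Hoffman [12] showed that under (1.1) the transportation problem is solved by the north-west corner rule, in time linear in $n:=n_1+n_2$. This fact underlies sliced transport distances, which average many one-dimensional problems.

The rule requires two prescribed marginals of equal mass, and it cannot decide which mass should be left behind. Even the case of excess supply needs other ideas. For Monge matrices that are also bitonic, Aggarwal et al. [3] solve this case in time $\mathcal O(n\log n)$ for unit masses. Their bound for general integer masses depends on the size of the data. The algorithms for sliced partial transport in [4, 6] handle unit masses and are quadratic in the worst case. Faster methods exist when penalties are linear and the cost has a special form, such as the distance on a line or a tree [9, 17].

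Less is known for the Kullback–Leibler and quadratic penalties of unbalanced optimal transport [11, 14]. On the line, Séjourné, Vialard and Peyré [19] proposed a Frank–Wolfe scheme with linear-time iterations, which is the basis of sliced unbalanced transport [5]. It returns approximate solutions. The exact methods [1, 8, 21] and the high-accuracy flow algorithm of [10] are designed for general costs, and they read all $n_1n_2$ entries. To our knowledge, no subquadratic exact algorithm was known for either penalty, even for $C_{ij}=(x_i-y_j)^2$. It has thus remained open whether the near-linear complexity of the balanced problem carries over to the unbalanced one.

Our starting point is the network simplex method of Agazzotti, Chambolle and Royer [1]. These authors observe that the potentials on a tree of the support have one degree of freedom, namely a shift of sources and targets in opposite directions. The imbalance of the tree is a monotone function of this shift, with a closed form for the usual penalties. They use this to perform one pivot at a time on a general cost matrix.

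In this paper, we use the same description to solve Monge instances exactly in $\mathcal O(n\log^2n)$ operations and $\mathcal O(n)$ memory. We show that suitable one-parameter families of trees fit together into a single monotone curve, which passes through an optimal solution. The curve has at least $(n_1-1)(n_2-1)$ pieces, and the description of a piece depends on up to $n$ earlier decisions. We locate the right piece through a recursive search that does not build the curve. Propagating monotone curves is a familiar device in regression on paths [2, 13], and searching for an unknown parameter by simulation goes back to Megiddo [15], with a recursive variant for Monge graphs due to Schieber [18]. The search procedure given here is new as far as we know.

The paper proceeds as follows. Section 2 states the problem and describes a certificate of optimality. Section 3 constructs the curve and the search procedure. Section 4 gives explicit formulas for the standard penalties. Section 5 proves the complexity bound, Section 6 derives applications, and Section 7 concludes.

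**Notation.** Rows are *sources*, columns are *targets*, and a pair $(i,j)$ is a *cell*. We set $\sigma_{ij}:=C_{i+1,j}-C_{ij}$, so that (1.1) gives $\sigma_{i,j+1}\le\sigma_{ij}$. We count arithmetic operations and comparisons on real numbers, as well as exponentials and logarithms for Kullback–Leibler penalties. Each entry of $C$ is available in constant time.

## 2. Unbalanced transport with Monge costs

This section collects what we need about the optimization problem. Section 2.1 gives optimality conditions and our assumptions on the penalties, while Section 2.2 specializes these conditions to Monge costs.

### 2.1. Problem and optimality conditions

Given convex functions $\psi_{1,i},\psi_{2,j}:[0,\infty)\to\mathbb R\cup\{+\infty\}$, we consider
$$
\min_{P\ge0}\ \sum_{i,j}C_{ij}P_{ij}+\sum_i\psi_{1,i}(\mu_i)+\sum_j\psi_{2,j}(\nu_j), \tag{2.1}
$$
where $\mu$ and $\nu$ are the row and column sums of $P$. The penalties enter only through the *responses*
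$$
\mathsf a_i(f):=\operatorname*{argmin}_{m\ge0}\ \psi_{1,i}(m)+fm,\qquad
\mathsf b_j(g):=\operatorname*{argmin}_{m\ge0}\ \psi_{2,j}(m)+gm,
$$
which are nonincreasing and possibly set-valued. A plan $P\ge0$ is optimal as soon as there exist potentials $(f,g)$ such that, for all $i$ and $j$,
$$
f_i+g_j\le C_{ij},\qquad (C_{ij}-f_i-g_j)P_{ij}=0,\qquad \mu_i\in\mathsf a_i(f_i),\qquad \nu_j\in\mathsf b_j(g_j). \tag{2.2}
$$
Indeed, the value of any plan with marginals $(\mu',\nu')$ is at least $\sum_i(f_i\mu_i'+\psi_{1,i}(\mu_i'))+\sum_j(g_j\nu_j'+\psi_{2,j}(\nu_j'))$. This expression is minimal at $(\mu,\nu)$, where it equals the value of $P$.

**Assumption 1.** The matrix $C$ is Monge. The responses are nonempty and bounded at every real number, and
$$
\sup\mathsf a_1>\sum_j\inf\mathsf b_j,\qquad \sup\mathsf b_1>\sum_i\inf\mathsf a_i. \tag{2.3}
$$
Moreover, one of the following holds.

- **(E)** $\mathsf a_i(f)=\alpha_ie^{-\tau_1f}$ and $\mathsf b_j(g)=\beta_je^{-\tau_2g}$, with $\alpha_i,\beta_j,\tau_2>0$ and $\tau_1\ge0$.
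- **(A)** Each response is affine outside a sorted list of at most $K$ breakpoints (repetitions are allowed). At a breakpoint, it takes all values between its one-sided limits. The $r$th breakpoint and the $r$th affine branch are available in constant time.

We set $K=0$ in case (E). Section 4 checks Assumption 1 for the standard models. In Section 3 we also suppose that all values of the responses are positive. This restriction is removed in the proof of Theorem 5.3.

### 2.2. Staircases

A *staircase* consists of potentials $(f,g)$, masses $\mu_i\in\mathsf a_i(f_i)$ and $\nu_j\in\mathsf b_j(g_j)$, and a sequence of *visited* cells from $(1,1)$ to $(n_1,n_2)$. From $(i,j)$, the sequence moves *right* to $(i,j+1)$, *down* to $(i+1,j)$, or *diagonally* to $(i+1,j+1)$. We require that $f_i+g_j=C_{ij}$ on visited cells, and that $f_i+g_j\le C_{ij}$ on the two cells skipped by each diagonal move. The diagonal moves thus separate the visited cells into trees of the bipartite graph.

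Let $A_i:=\sum_{k\le i}\mu_k$ and $B_j:=\sum_{l\le j}\nu_l$. The *surplus* at cell $(i,j)$ is $s:=B_j-A_i$. We call the staircase *balanced* if $s\le0$ before every right move, $s\ge0$ before every down move, and $s=0$ before every diagonal move and at the last cell. The next result is a variant of Hoffman's theorem.

**Proposition 2.1.** *Given a balanced staircase, let $P_{ij}$ be the length of $[A_{i-1},A_i]\cap[B_{j-1},B_j]$. Then $P$ is supported on the visited cells, and $(P,f,g)$ satisfies (2.2).*

*Proof.* Since $A_{n_1}=B_{n_2}$, the marginals of $P$ are $\mu$ and $\nu$. Suppose that $(i,j)$ lies to the right of the last visited cell $(i,j_0)$ of row $i$. The move from $(i,j_0)$ is down or diagonal, so $B_{j-1}\ge B_{j_0}\ge A_i$ and $P_{ij}=0$. Any other unvisited cell lies below the last visited cell of its column, and the symmetric argument applies.

It remains to show that $\bar C_{ij}:=C_{ij}-f_i-g_j$ is nonnegative. The matrix $\bar C$ is Monge, so $\bar C_{i,j+1}-\bar C_{ij}$ is nonincreasing in $i$. Let the move from column $j$ to column $j+1$ start in row $k$ and end in row $k'\in\{k,k+1\}$. The definition of a staircase gives
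$$
\bar C_{k,j+1}\ge0=\bar C_{kj},\qquad \bar C_{k',j}\ge0=\bar C_{k',j+1}.
$$
Hence $\bar C_{i,j+1}\ge\bar C_{ij}$ for $i\le k$, and $\bar C_{i,j+1}\le\bar C_{ij}$ for $i\ge k'$. If $(i,j_0)$ is visited, it follows that row $i$ of $\bar C$ is nonincreasing up to column $j_0$ and nondecreasing afterwards. Its minimum is therefore $\bar C_{ij_0}=0$. ∎

## 3. Searching for a balanced staircase

We now build staircases from the first cell onwards, keeping the shift of the last tree as a free parameter. Section 3.1 describes these one-parameter families. Section 3.2 arranges them in an ordered search tree, and Section 3.3 explains how to search it.

### 3.1. Shifting a tree

To continue a staircase from a cell $(i,j)$, we only need the *state* $(u,s)$, where $u=f_i$ and $s$ is the surplus. Following [1], we raise the source potentials of the last tree and lower its target potentials by the same amount. Both $u$ and $s$ are then nondecreasing, and the state describes an arc in the plane.

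We call *pencil* either a bounded vertical segment of the $(u,s)$-plane, or the graph of a nondecreasing function over a closed interval. The interval may be unbounded or reduced to a point. The function must be affine in case (A), and of the form $\lambda_2e^{\tau_2u}-\lambda_1e^{-\tau_1u}$ with $\lambda_1,\lambda_2\ge0$ in case (E). Pencils are oriented by increasing $u+s$, and each one is stored with $\mathcal O(1)$ numbers. A *chain* is a finite sequence of pencils, each of which begins at the last point of the previous one.

Entering row $i$ changes the surplus by an element of $\mathsf h(u):=-\mathsf a_i(u)$. Entering column $j$ at cell $(i,j)$ changes it by an element of $\mathsf h(u):=\mathsf b_j(C_{ij}-u)$. In both cases $\mathsf h$ is nondecreasing. Denote its breakpoints by $\theta_1\le\theta_2\le\cdots$, completed by $-\infty$ and $+\infty$ at the two ends. Let $h_r$ be its branch on $[\theta_r,\theta_{r+1}]$, and let $r(u)$ be the number of finite breakpoints smaller than $u$. Then $\min\mathsf h(u)=h_{r(u)}(u)$.

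*Adding the source* or *adding the target* to a pencil whose abscissas range from $p$ to $q$ produces the following pencils, listed by increasing index.

- For $r(p)\le r\le r(q)$, the piece of index $2r$ is the image of the part with $\theta_r\le u\le\theta_{r+1}$ under $(u,s)\mapsto(u,s+h_r(u))$.
- For $r(p)<r\le r(q)$, the piece of index $2r-1$ is the vertical segment joining pieces $2r-2$ and $2r$.

Every point of a piece has the form $(u,s+m)$, with $(u,s)$ in the original pencil and $m\in\mathsf h(u)$.

**Proposition 3.1.** *Adding a source or a target to all pencils of a chain produces a chain, along which indices are nondecreasing. Its endpoints, when they exist, are the images of the original endpoints under $(u,s)\mapsto(u,s+\min\mathsf h(u))$.*

*Proof.* The pieces obtained from one pencil form a chain by construction. The first has index $2r(p)$ and uses the branch $h_{r(p)}$, while the last has index $2r(q)$ and uses $h_{r(q)}$. Both endpoints are thus mapped as claimed. The common endpoint of two consecutive pencils therefore receives the same image and the same index from either side. ∎

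### 3.2. The search tree

We define an ordered tree $\mathscr S$ whose nodes are pencils. A node is either *attached* to a cell, or *free* and leading to a cell. Free pencils represent the start of a new tree of the support. The root is the free pencil $\mathbb R\times\{0\}$ leading to $(1,1)$. Pencils attached to $(n_1,n_2)$ are leaves, and Algorithm 1 defines the children of all other nodes.

> **Algorithm 1: Children of a pencil, from left to right**
>
> *Free pencil leading to $(i,j)$.* Add source $i$, then add target $j$ to every piece. Attach the results to $(i,j)$.
>
> *Pencil attached to $(i,j)$.*
> 1. If $i=n_1$, the whole pencil is declared *lower*, and if $j=n_2$ it is declared *upper*. Otherwise, it is lower if $s\le0$ everywhere and upper if $s>0$ everywhere. In the remaining case, *cut* it at its unique point $(u^*,0)$ into a lower and an upper part, both containing that point.
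> 2. Add target $j+1$ to the lower part, if any, and attach the pieces to $(i,j+1)$.
> 3. If the pencil was cut, create the free pencil $[u^*+\sigma_{i,j+1},\,u^*+\sigma_{ij}]\times\{0\}$ leading to $(i+1,j+1)$.
> 4. Translate the upper part, if any, by $(\sigma_{ij},0)$. Add source $i+1$ and attach the pieces to $(i+1,j)$.

A pencil attached to $(i,j)$ has depth $i+j-1$. Every other node has a child, so all leaves have depth $n-1$.

Steps 2, 3 and 4 correspond to right, diagonal and down moves. In Step 3, we have $f_i=u^*$ and $g_j=C_{ij}-u^*$, and the new potentials are $f_{i+1}=u$ and $g_{j+1}=C_{i+1,j+1}-u$. The two bounds on $u$ are exactly the inequalities required on the skipped cells. Consequently, any point of a leaf can be traced back to the root in $\mathcal O(n)$ operations, and this yields a staircase.

We give *position* $2i$ to pencils attached to a cell of row $i$, and position $2i-1$ to free pencils leading to such a cell.

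**Proposition 3.2.** *Positions are nondecreasing along every level of $\mathscr S$. The pencils attached to a cell $(i,j)$, read from left to right, form a chain $\Gamma_{ij}$ that contains points with $s<0$ and points with $s>0$.*

*Proof.* We argue by induction on the depth. Consider a cell with $i<n_1$ and $j<n_2$ for which the claim holds. Exactly one pencil of $\Gamma_{ij}$ is cut, namely the first one that has a point with $s>0$. Earlier pencils are lower and later ones are upper. Thus the children of the pencils of position $2i$ have positions $2i$, $2i+1$ and $2i+2$, in this order. In the last row or column, only one of these values occurs. The children of a free pencil of position $2i+1$ have position $2i+2$. Positions are therefore nondecreasing on the next level.

It also follows that the pencils attached to a cell $(i,j)$ of that level form at most three consecutive groups. These are the arrivals from $(i-1,j)$, the children of one free pencil, and the arrivals from $(i,j-1)$. Each group is a chain by Proposition 3.1. If $i=1$ or $j=1$, there is only one group.

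Suppose now that $i,j>1$. Let $(u^*,0)$ be the cut point of $\Gamma_{i-1,j-1}$, and set
$$
u_1:=u^*+\sigma_{i-1,j},\qquad u_2:=u^*+\sigma_{i-1,j-1},\qquad \chi(u):=\min\mathsf b_j(C_{ij}-u)-\max\mathsf a_i(u).
$$
The middle group runs from $(u_1,\chi(u_1))$ to $(u_2,\chi(u_2))$. We check the two junctions with Proposition 3.1.

- The chain $\Gamma_{i-1,j}$ ends with the arrivals from $(i-1,j-1)$, so its last point is $(u^*,\min\mathsf b_j(C_{i-1,j}-u^*))$. The surplus there is positive, so this point moves down. Since $C_{i-1,j}-u^*=C_{ij}-u_1$, the first group ends at $(u_1,\chi(u_1))$.
- The chain $\Gamma_{i,j-1}$ begins with the arrivals from $(i-1,j-1)$, so its first point is $(u_2,-\max\mathsf a_i(u_2))$. The surplus there is negative, so this point moves right. The third group thus begins at $(u_2,\chi(u_2))$.

Hence $\Gamma_{ij}$ is a chain.

Finally, we consider signs. If $j>1$, some point of $\Gamma_{i,j-1}$ with $s\ge0$ moves right, and its image has $s>0$. If $j=1$, the chain extends to $u=+\infty$. There the surplus tends to $\sup\mathsf b_1-\sum_{k\le i}\inf\mathsf a_k$, which is positive by (2.3). Points with $s<0$ are obtained symmetrically. ∎

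Call a leaf *early* if it has a point with $s\le0$. By Proposition 3.2, the early leaves form a nonempty initial segment of the leaves.

**Proposition 3.3.** *The last early leaf has a point with $s=0$, and tracing this point back gives a balanced staircase.*

*Proof.* This leaf also has a point with $s>0$. Otherwise, it would be followed by another leaf of the chain, and that leaf would be early. Hence it has a point with $s=0$.

Outside the last row and column, Algorithm 1 enforces the sign conditions of a balanced staircase. In the last row, all remaining moves are right moves, which increase the surplus. Since the final surplus is zero, we have $s\le0$ before each of them. The last column is symmetric. ∎

Our search needs a numerical way to compare nodes of the same depth. We give every node other than the root a *label* with four entries:

1. the position of its parent;
2. its own position minus that of its parent;
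3. its piece index for the added source;
4. its piece index for the added target.

An index is zero when no such addition took place. We encode labels in lexicographic order as nonnegative integers of size $\mathcal O(n(K+1)^2)$. The *key* $\kappa(v)$ of a node $v$ is the sum of the labels along its path from the root.

**Proposition 3.4.** *Keys are strictly increasing along every level of $\mathscr S$, and they are bounded by some $R=\mathcal O(n^2(K+1)^2)$.*

*Proof.* By Proposition 3.2 and its proof, the first two entries of the label are lexicographically nondecreasing along a level. When they are fixed, the nodes come from one chain through the same additions, so the indices are nondecreasing by Proposition 3.1. Labels are thus nondecreasing along each level, and siblings have distinct labels.

Let $v$ precede $w$ on some level. At every depth, the label of the ancestor of $v$ is at most that of the ancestor of $w$. The inequality is strict at the depth where their paths separate. Summing over the depths gives $\kappa(v)<\kappa(w)$. The bound on $R$ is immediate. ∎

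### 3.3. Finding the last early leaf

The tree $\mathscr S$ is too large to build, since it contains $(n_1-1)(n_2-1)$ free pencils besides the root. One could descend from the root and settle each branching by walking down to a leaf, in the spirit of [15], but this also takes quadratic time. We instead shrink an interval of leaves, in a way that makes progress at many depths at once.

A *bracket* of length $L$ consists of a top node and two of its descendants $v\preceq w$ located $L$ levels below it, where $\preceq$ is the left-to-right order. We store the two paths $(v_d)$ and $(w_d)$, indexed by the $L$ depths below the top node. The *members* of the bracket are the nodes between $v$ and $w$, both included. The *gap* at depth $d$ is $\kappa(w_d)-\kappa(v_d)$, and the depth is *open* if its gap is positive. The open depths form a final segment. Any interval of members defines a *sub-bracket* with the same top node, whose gaps are no larger.

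The *restriction* of a bracket $J$ to its first $L'$ open depths is the bracket of length $L'$ formed by the two paths at those depths. Its top node is the last common node of the paths. A sub-bracket $J'$ of the restriction has an *extension* to $J$, which consists of the members of $J$ that descend from a member of $J'$.

> **Algorithm 2: Splitting a bracket**
>
> *Input:* a bracket $I$ of length $L$, all of whose depths are open.
> 1. For every depth $d$, set $\bar\kappa_d:=\lfloor(\kappa(v_d)+\kappa(w_d))/2\rfloor$.
> 2. If $L=1$, return two brackets: the members with key at most $\bar\kappa_d$, and the others.
> 3. Call a member *low* if the key along its path exceeds $\bar\kappa_d$ at no more than $L/2$ depths. Set $J\gets I$.
> 4. For $L'=\lceil L/2\rceil$ and then for $L'=\lfloor L/2\rfloor$, do the following if $J$ has at least $L'$ open depths.
>    - Apply Algorithm 2 to the restriction of $J$ to its first $L'$ open depths.
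>    - Extend the resulting brackets to $J$.
>    - Replace $J$ by the last extension whose first member is low.
> 5. Return the members of $I$ before $J$, the bracket $J$, and the members of $I$ after $J$, omitting empty sets.

Algorithm 2 never inspects the leaves. It heads for the last low member, which it can recognize by looking only $L$ levels ahead. If the leaf we seek lies below $J$, the recursive calls have made progress toward it. If not, we have learned that it lies on one side of many of the midpoints $\bar\kappa_d$.

> **Algorithm 3: Unbalanced transport with Monge costs**
>
> 1. Let $I$ be the bracket of all leaves of $\mathscr S$.
> 2. While $I$ has an open depth:
>    - Restrict $I$ to all its open depths, and store the common path above them.
>    - Apply Algorithm 2, and replace $I$ by the last returned bracket whose first member is early.
> 3. Trace back a point with $s=0$ in the remaining leaf, and return $(P,f,g)$ as in Proposition 2.1.

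The bracket $I$ always contains the last early leaf. By Propositions 2.1 and 3.3, the output is therefore optimal. Termination is established in Section 5.

## 4. Special cases of penalties

In this section, we verify Assumption 1 for the usual models and spell out the operations on pencils. Table 1 lists the penalties and their responses.

| Model | Penalty $\psi(m)$ | Response at $f$ |
|---|---|---|
| Kullback–Leibler | $\tau^{-1}\big(m\log(m/\alpha)-m+\alpha\big)$ | $\alpha e^{-\tau f}$ |
| Quadratic | $(m-\alpha)^2/(2\tau)$ | $\max(0,\alpha-\tau f)$ |
| Capacity | $\rho(\alpha-m)$ on $[0,\alpha]$, $+\infty$ elsewhere | $\alpha$ if $f<\rho$; $[0,\alpha]$ if $f=\rho$; $0$ if $f>\rho$ |
| Prescribed mass | $0$ at $\alpha$, $+\infty$ elsewhere | $\alpha$ |

*Table 1: Penalties and responses, for $\alpha>0$ and $\tau>0$.*

### 4.1. Kullback–Leibler penalties

With parameters $\tau_1$ on sources and $\tau_2$ on targets, we are in case (E). The value $\tau_1=0$ gives the semi-unbalanced problem, in which source masses are prescribed. Condition (2.3) holds because $\inf\mathsf b_j=0$ and $\sup\mathsf b_1=+\infty$.

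As in [1], a tree is summarized by a few aggregated quantities, here $(\lambda_1,\lambda_2)$. Adding source $i$ increases $\lambda_1$ by $\alpha_i$. Adding target $j$ at cell $(i,j)$ increases $\lambda_2$ by $\beta_je^{-\tau_2C_{ij}}$. A translation by $\sigma$ maps $(\lambda_1,\lambda_2)$ to $(\lambda_1e^{\tau_1\sigma},\lambda_2e^{-\tau_2\sigma})$, and the cut point is
$$
u^*=\frac{\log(\lambda_1/\lambda_2)}{\tau_1+\tau_2}.
$$

### 4.2. Quadratic penalties and capacities

Quadratic and capacity penalties fall under case (A) with $K=1$. They can be mixed, and each point may have its own parameters. All responses then have infimum zero and positive supremum, so (2.3) holds. The condition also holds for prescribed source masses with quadratic penalties on the targets.

A nonvertical pencil has an equation $s=ku+c$. An addition updates $k$ and $c$, a translation by $\sigma$ replaces $c$ by $c-k\sigma$, and the cut point is $u^*=-c/k$.

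**Remark 1.** Capacity penalties on both sides give partial transport with a price per unit of discarded mass, as in [4]. Here the weights are arbitrary, and the price may vary from point to point.

## 5. Complexity analysis

We first bound the number of elementary moves made in the search tree, and then deduce our main result. A *navigation step* computes one of the following:

- the first or last child of a node;
- a sibling adjacent to a node;
- the last child of a node whose key does not exceed a given integer.

### 5.1. Cost of the search

Let $\operatorname{bit}(x)$ be the number of binary digits of an integer $x\ge0$, with $\operatorname{bit}(0)=0$. Then $\operatorname{bit}(\lfloor x/2\rfloor)=\operatorname{bit}(x)-1$ for $x\ge1$. We measure a bracket by its *weight*
$$
\Phi(I):=\sum_d\operatorname{bit}\big(\kappa(w_d)-\kappa(v_d)\big).
$$

**Proposition 5.1.** *Algorithm 2 partitions the members of $I$ into at most three sub-brackets, each of weight at most $\Phi(I)-L/2$. It uses $\mathcal O(L\log 2L)$ navigation steps and other operations, and $\mathcal O(L)$ memory.*

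*Proof.* Let $\gamma_d\ge1$ be the gap of $I$ at depth $d$. Consider a sub-bracket and a depth $d$. If the last path of the sub-bracket has key at most $\bar\kappa_d$, its gap is at most $\lfloor\gamma_d/2\rfloor$. If its first path has key larger than $\bar\kappa_d$, its gap is at most $\lceil\gamma_d/2\rceil-1\le\lfloor\gamma_d/2\rfloor$. In both cases, depth $d$ loses at least one unit of weight. This settles the case $L=1$, and we continue by induction on $L$.

By Proposition 3.4, the low members form an initial segment, which contains the first member of $I$. Let $z$ be the last low member. Step 4 keeps $z$ in $J$. We examine the three returned brackets.

- The members before $J$ are low. The last of them has key at most $\bar\kappa_d$ at $L/2$ depths or more, so this bracket has lost weight at least $L/2$.
- The members after $J$ are not low. The first of them has key larger than $\bar\kappa_d$ at more than $L/2$ depths, and the same conclusion holds.
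- For $J$ itself, a recursive call of length $L'$ lowers the weight on its $L'$ depths by at least $L'/2$, and no other gap increases. If both calls take place, the total decrease is at least $L/2$. The first call always takes place. If the second does not, then more than $L/2$ depths have been closed, and each of them has lost at least one unit.

We now count operations. Testing whether a member is low takes $\mathcal O(L)$ operations. To extend a sub-bracket, we continue its first path along the first path of $J$ if it ends on that path, and through first children otherwise. Its last path is treated symmetrically. The predecessor of a member is found by taking the deepest node of its path that has a left sibling, moving to that sibling, and descending through last children. Successors are symmetric.

All work outside the recursive calls is therefore $\mathcal O(L)$. The total cost satisfies
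$$
T(L)\le T(\lceil L/2\rceil)+T(\lfloor L/2\rfloor)+\mathcal O(L),
$$
which gives $T(L)=\mathcal O(L\log2L)$. The memory used along the recursion is a geometric sum, hence $\mathcal O(L)$. ∎

**Proposition 5.2.** *Algorithm 3 terminates after $\mathcal O(n\log n\log R)$ navigation steps and other operations.*

*Proof.* The initial bracket is built in $\mathcal O(n)$ steps and has weight at most $n\operatorname{bit}(R)$. By Proposition 5.1, an iteration with $L$ open depths costs $\mathcal O(L\log n)$ and lowers the weight by at least $L/2$. The values of $L$ over all iterations thus add up to at most $2n\operatorname{bit}(R)$. The final step costs $\mathcal O(n)$. ∎

### 5.2. Main result

**Theorem 5.3.** *Under Assumption 1, an exact solution of (2.1) with at most $n-1$ nonzero entries, together with potentials satisfying (2.2), can be computed deterministically with $\mathcal O(n)$ working memory in*
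$$
\mathcal O(n\log^2n)\ \text{ operations}
$$
*in case (E), and in case (A) when $K$ is bounded. For general $K\ge1$, the bound is $\mathcal O(n\log^3(nK))$. In case (A), only arithmetic operations and comparisons are used, and for rational data all numbers have polynomial encoding length.*

*Proof.* Suppose first that the responses are positive. The children of a pencil come from at most three moves, each involving at most two successive additions. The piece indices of an addition form an interval of integers, which binary search among the breakpoints determines. A piece is then computed from its index in constant time. A bound on the key translates into a bound on the label, and hence on these indices. A navigation step therefore costs $\mathcal O(\log(K+2))$, and the bounds follow from Propositions 3.4 and 5.2. A staircase visits at most $n-1$ cells, which gives the sparsity of $P$.

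If some response can vanish, we are in case (A). We add a symbolic $\varepsilon>0$ to all responses, which amounts to translating the penalties. Condition (2.3) persists for small $\varepsilon$. The slopes of the pencils do not depend on $\varepsilon$, so every computed quantity has the form $x+y\varepsilon$, and we compare such quantities lexicographically. This costs a constant factor. The output satisfies (2.2) for the perturbed responses for all small $\varepsilon>0$. Since the graphs of the responses are closed, its value at $\varepsilon=0$ satisfies (2.2) for the original ones.

It remains to bound the encoding lengths in case (A). The coefficients $(k,c)$ are reset to zero at each free pencil. Thus $k$ is a sum of input slopes, and $c$ is a sum of polynomially many products of at most two input numbers, plus a multiple of $\varepsilon$. Every finite abscissa that we store is an input breakpoint or one ratio $-c/k$, up to sign, plus a signed sum of $\mathcal O(n)$ entries of $C$. Every stored ordinate is a sum of $\mathcal O(n)$ values of affine branches at such abscissas, with signs. All these numbers have polynomial length, and so do the masses obtained from them by subtraction. ∎

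**Remark 2.** For quadratic penalties and general costs, the method of [1] has the pseudo-polynomial bound $\mathcal O(n^4\tau^{-1}(\|\alpha\|_1+\|\beta\|_1))$ on integral instances, and the method of [21] is strongly polynomial. Theorem 5.3 is restricted to Monge costs. In exchange, it is strongly polynomial and reads only $\mathcal O(n\log^2n)$ entries of $C$.

## 6. Applications

Theorem 5.3 applies directly to every slice of a sliced unbalanced problem [5], and to the one-dimensional gradient flow steps computed in [1]. This section presents four further consequences, each requiring a short reduction.

### 6.1. Transportation with excess supply

The next result removes both the bitonicity assumption and the dependence on the size of the data in [3], at the price of a squared logarithm.

**Corollary 6.1.** *Let $C$ be Monge, and let $\alpha,\beta>0$ satisfy $\|\alpha\|_1\ge\|\beta\|_1$. A plan of minimum cost subject to $\mu\le\alpha$ and $\nu=\beta$ can be computed in strongly polynomial time, with $\mathcal O(n\log^2n)$ operations.*

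*Proof.* By (1.1), we have $C_{ij}\le C_{i1}+C_{1j}-C_{11}$. A number $M>\max_{ij}C_{ij}$ can thus be found in $\mathcal O(n)$ operations. We use capacity penalties, with $\rho=0$ on sources and $\rho=M$ on targets. If an optimal plan had $\nu_j<\beta_j$, some source would have $\mu_i<\alpha_i$. Increasing $P_{ij}$ would then lower the objective, a contradiction. Hence the plan of Theorem 5.3 satisfies $\nu=\beta$, and the penalties vanish on all such plans. ∎

### 6.2. The Hellinger–Kantorovich distance on the line

The squared Hellinger–Kantorovich distance between $\sum_i\alpha_i\delta_{x_i}$ and $\sum_j\beta_j\delta_{y_j}$ is the value of (2.1) for Kullback–Leibler penalties with $\tau_1=\tau_2=1$ and the cost $C_{ij}=\ell(|x_i-y_j|)$ [11, 14]. Here $\ell(t)=-\log\cos^2t$ for $t<\pi/2$, and $\ell(t)=+\infty$ otherwise.

**Corollary 6.2.** *This distance and an optimal plan can be computed exactly in $\mathcal O(n\log^2n)$ operations, counting evaluations of elementary functions as operations.*

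*Proof.* We sort the points and remove those with no partner at distance less than $\pi/2$. Each removed point contributes its own mass to the value. Let $D$ be the largest distance $|x_i-y_j|$ below $\pi/2$, which a linear scan finds. Let $W:=\|\alpha\|_1+\|\beta\|_1$, let $\omega$ be the smallest weight, and set
$$
M:=2\ell(D)+2\log(W/\omega).
$$
Beyond $D$, we replace $\ell$ by an affine continuation with slope at least $\ell'(D)$ and with value larger than $M$ at $\pi/2$. This gives a finite Monge cost $\tilde C$ with $0\le\tilde C\le C$. It equals $C$ on the finite entries and exceeds $M$ on the others. We solve the problem with cost $\tilde C$.

We bound the total mass as in [1]. On the support of the solution we have $f_i+g_j\ge0$, so $\mu_i\le\alpha_i$ or $\nu_j\le\beta_j$. The total mass is thus at most $W$, and every potential is at least $-\log(W/\omega)$. Each point has a partner at cost at most $\ell(D)$, so every potential is at most $\ell(D)+\log(W/\omega)$. It follows that $f_i+g_j\le M$ for all cells, and the plan avoids the modified entries. Since $\tilde C\le C$, it is optimal for $C$. ∎

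### 6.3. Fisher markets with ordered utilities

In a linear Fisher market, buyer $i$ has a budget $\alpha_i>0$ and a utility $U_{ij}$ for good $j$, which is in unit supply. At equilibrium, all goods are sold, and each buyer spends her budget on goods that maximize utility per unit of money. Strongly polynomial algorithms are known for general utilities [16, 21]. We use the transport formulation of Shmyrev [20].

**Corollary 6.3.** *If $U>0$ and $U_{ij}U_{i'j'}\ge U_{ij'}U_{i'j}$ for all $i<i'$ and $j<j'$, an equilibrium can be computed with $\mathcal O(n\log^2n)$ arithmetic operations.*

*Proof.* The cost $C_{ij}=-\log U_{ij}$ is Monge. We apply case (E) with $\tau_1=0$, $\tau_2=1$ and $\beta_j=1$, so that $\mu_i=\alpha_i$ and $\nu_j=e^{-g_j}$. Conditions (2.2) then state that $U_{ij}/\nu_j\le e^{-f_i}$, with equality when $P_{ij}>0$. Hence $\nu$ is an equilibrium price vector and $P$ gives the spending. If we store $e^u$ in place of $u$, the formulas of Section 4.1 are rational in the data. ∎

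### 6.4. Arbitrary convex penalties

**Corollary 6.4.** *Let $C$ be Monge. Suppose that all penalties are convex and $\Lambda$-Lipschitz on $[0,W]$, infinite elsewhere, and computable in constant time. A plan whose value is within $\eta$ of the optimum can be computed in $\mathcal O\big(n\log^3(n(2+\Lambda W/\eta))\big)$ operations.*

*Proof.* We interpolate each penalty linearly on a uniform grid with $K=1+\lceil n\Lambda W/\eta\rceil$ intervals. This increases the objective of every feasible plan by an amount between $0$ and $n\Lambda W/K\le\eta$. The new responses are step functions ranging from $W$ to $0$, so (2.3) holds. Each breakpoint is obtained from two evaluations of the penalty, and Theorem 5.3 applies. ∎

## 7. Conclusion

We showed that Monge transportation remains solvable in near-linear time when its marginals are bounded or penalized. The one-parameter description of support trees from [1] leads to an ordered family of staircases, and a recursive search finds a balanced one in $\mathcal O(n\log^2n)$ operations. The result is exact for Kullback–Leibler, quadratic and capacity penalties, and gives high accuracy for general Lipschitz convex penalties.

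Our analysis assumes exact arithmetic, and we have not studied the method in floating point. We do not know whether one logarithmic factor can be removed. Transport on the circle and partial transport of a prescribed total mass each introduce a second parameter, and they are not covered by our results.

**AI statement.** This paper was written by Claude, an AI system. The algorithm has not been implemented, and the proofs have not been checked by a proof assistant.
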